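# Stratified Picard–Lefschetz theory for arbitrary singularities

Claude

*Autonomous unpublished manuscript*

**Abstract**

The monodromy of an arbitrary holomorphic function on a stratified analytic variety is expressed through the Picard–Lefschetz operators of a transversal slice. The critical set may have any dimension, and the coefficients may be any constructible complex. For isolated tangencies with a nondegenerate covector the whole local monodromy group is calculated, and the cases of finite ramification are listed.

## Introduction

Let $A\subset\mathbf{CP}^n$ be a stratified variety. The homology groups of its sections by transversal hyperplanes form a local system, and Picard–Lefschetz theory asks how this system ramifies near a hyperplane tangent to a stratum $\sigma$. Vassiliev [V 95] gave the answer when the equation $f$ of this hyperplane is a stratified Morse function: the local variation operator is a stabilization of the corresponding operator of a slice transversal to $\sigma$. He treated ordinary homology and middle intersection homology in characteristic zero. For twisted coefficients see [V 02], and for normal crossings see [BP].

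For more complicated tangencies the known results concern mostly the groups, and not the operators. At an isolated critical point the vanishing cohomology is a sum of Morse groups of strata [Siersma], [Tibăr], [Massey 1]. At a non-isolated one there are complexes whose terms are such sums [Massey 3], and a handle decomposition of the Milnor fibre [LNS]. These results do not express the differentials or the monodromy through the slices. In fact the Morse groups and their monodromies do not determine them, see Example 1.

In this article we remove all conditions on $f$. To the covector $\xi=df(a)$, $a\in\sigma$, we attach one function on the transversal slice and its finitely many Picard–Lefschetz operators. For *every* $f$ with differential $\xi$, the vanishing cohomology and its monodromy are then calculated by a complex whose matrices are universal polynomials in these operators (Theorem 1). It has $d+1$ terms, where $d$ is the dimension of the critical set, and this bound is sharp. For middle intersection homology over any ring the calculation is exact. For general coefficients it is a spectral sequence, and an example shows that this cannot be avoided. For $d=0$ we obtain the operators of all small loops (Theorem 2).

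If $\xi$ is nondegenerate, the slice contributes a single operator, the one used in [V 95]. The local monodromy group is then given by Givental's twisted Picard–Lefschetz formulae [Givental], with this operator in place of his parameter (Theorem 3). Hence the ramification is finite only for simple singularities satisfying an inequality on the Coxeter number (Theorem 4). The case of a Morse function is the one applied in [V 95] to Newton's problem on integrable bodies.

The method owes much to Gelfand, MacPherson and Vilonen [GMV 1, 2], who study perverse sheaves through families of sheaves on a disc and the braid action on their quivers. Our Lemma 6 is close to Proposition 3.3 of [GMV 2]. The construction of § 3 is an explicit form of the contact transformation to generic position, see [KK], [Waschkies]. That vanishing cycles depend only on the microlocalization of a sheaf is known [KS]; the point here is the formula for them in terms of the slice.

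**On the notation.** We use cohomology with coefficients in complexes of sheaves, and do not change the name of a complex when restricting it or pulling it back along a projection. We put $\langle y,w\rangle=\sum y_iw_i$. A statement followed directly by □ is either quoted or immediate.

## 1 Statement of the problem

Let $A$ be a closed analytic subset of a domain in $\mathbf C^n$ with an analytic Whitney stratification. Fix a point $a$ of a stratum $\sigma$, and put $k=\dim\sigma$, $m=n-k$. The union $\Lambda$ of the conormal bundles of the strata is a closed analytic set of pure dimension $n$. A point is *critical* for a holomorphic function if the differential there belongs to $\Lambda$. A covector conormal to a stratum is *nondegenerate* if it is not a limit of conormals of other strata. A critical point is *Morse* if its covector and the Hessian along the stratum are nondegenerate.

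A *coefficient complex* is a bounded complex $F$ of sheaves of abelian groups on $A$ whose cohomology sheaves are locally constant on the strata. The stalks need not be finitely generated. This includes ordinary, twisted and intersection homology, of any perversity and over any ring.

Let $f:(\mathbf C^n,a)\to(\mathbf C,0)$ be critical at $a$. Take a small closed ball $B$ around $a$, a much smaller disc $D=\{|t|\le\delta\}$, and the Milnor fibre $Y=A\cap B\cap f^{-1}(\delta)$. We want to find the *vanishing cohomology*
$$V^*(f)=V^*(f;F)=H^*(A\cap B,Y;F)$$
and its monodromy operator $M(f)$. For constant coefficients, $V^{q+1}(f)=\tilde H^q(Y)$.

More generally, let $f_\lambda$ be a holomorphic family with $f_0=f$, and $\Omega$ a compact neighbourhood of $(a,0)$ in the product of $\mathbf C^n$ and the parameter space. Restrict $F$ to $\Omega\cap\{f_\lambda\ne0\}$, extend it by zero, and take the germ at $\lambda=0$ of the derived direct image on the parameter space. Its stalks are $R\Gamma(\Omega_\lambda,\Omega_\lambda\cap f_\lambda^{-1}(0);F)$. As $\Omega$ shrinks, these germs form an inductive system $\mathcal V(f_\lambda;F)$. We regard it as an ind-object, so it may be calculated on any cofinal set of neighbourhoods.

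The following facts are standard, see [GM], [KS, §§ 5.4, 8.3, 8.6, 10.3], [Massey 1], [Sch, Ch. 5, 6] and [MS, §§ 3, 4].

**Proposition 1.** *a) For the family $f-\lambda$ the system $\mathcal V$ is constant on products of small balls. It is thus a germ of a complex, locally constant for $\lambda\neq0$, with cohomology $V^*(f)$ and monodromy $M(f)$.*

*b) If the critical point $a$ is isolated, $\mathcal V$ is constant in this sense for every family, and is locally constant outside the discriminant. For $\tilde f$ close to $f$, the direct image $G$ of $F$ under $\tilde f:B\cap\tilde f^{-1}(D)\to D$ is locally constant outside the critical values, and the stalk of $\mathcal V$ at $\tilde f-t$ is $R\Gamma(D,t;G)$. Here $\Lambda$ may be replaced, in the definition of critical points, by any closed conic complex Lagrangian variety containing the microsupport $SS(F)$.*

*c) At a Morse point on a stratum $\tau$, the group $V^*$ is the normal Morse group of $\tau$ shifted by $\dim\tau$. The set $SS(F)$ is the closure of the union of the conormal bundles of the strata with nonzero Morse groups. The complex $F$ is perverse if and only if the Morse group of each $\tau$ is concentrated in degree $-\dim\tau$.*

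*d) If $F$ is perverse and $\{df\in SS(F)\}$ has dimension at most $d$ at $a$, then $V^p(f)=0$ for $p\notin[-d,0]$.* □

All radii, here and below, are determined by transversality conditions and do not depend on $F$.

Let $G$ be a complex on $D$, locally constant outside interior points $c_1,\dots,c_N$. Let $\gamma_1,\dots,\gamma_N$ be a *distinguished system* of paths from another point $t$ to the $c_i$, that is, simple paths meeting only at $t$. Since $D$ retracts onto their union, the restrictions $r_i$ to the paths give an isomorphism
$$H^*(D,t;G)\simeq\bigoplus_i H^*(\gamma_i,t;G).\tag{1}$$
Denote the corresponding projectors by $e_i$. The subgroup $\operatorname{Ker}r_i=H^*(D,\gamma_i;G)$ consists of the classes that extend to the point $c_i$ as $t$ runs along $\gamma_i$. So the monodromy $M_i$ of the simple loop $l_i$ defined by $\gamma_i$ is the identity on $\operatorname{Ker}r_i$, and
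$$M_i=1-Ce_i,\qquad\text{where } C=\sum_j(1-M_j).\tag{2}$$
For $t=\delta$ we number the paths so that the monodromy along $\partial D$ is $M=M_1\cdots M_N$.

**Lemma 1.** *Put $S=1+\sum_{i<j}e_iCe_j$. Then*
$$\sum_ie_iM_{i+1}\cdots M_N=S^{-1},\qquad M=(S-C)S^{-1}.$$
*The latter is the only factorization of $M$ into an invertible lower block triangular matrix and an upper block unitriangular one.*

*Proof.* Call the first sum $W$. Telescoping with (2) gives $M_{i+1}\cdots M_N=1-\sum_{j>i}Ce_jW$. Multiplying by $e_i$ and summing gives $SW=1$. The case $i=0$ gives $M=1-CW$. The matrix $S-C$ is lower triangular with invertible diagonal blocks $e_iM_ie_i$, so uniqueness is that of the Gauss decomposition. □

If $a$ is an isolated critical point, apply this to a Morsification $\tilde f=f+\ell$, with $\ell$ small, linear and generic. We get operators $e_i(f)$, $M_i(f)$, $C(f)$ on $V^*(f)$, and the summands of (1) are the vanishing groups of the critical points of $\tilde f$. In any deformation of $f$ containing all affine perturbations, the loops $l_i$ generate the local fundamental group of the complement of the discriminant (cf. Lemma 2b). Every loop $l$ in this group has a monodromy $M^{(l)}$ and a variation operator
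$$\operatorname{Var}^{(l)}:H^q(Y;F)\to H^q(Y,\partial Y;F).$$
If $F$ is the dualizing or the intersection complex, these are the homological operators of [V 95]. We compose loops so that $M^{(ll')}=M^{(l)}M^{(l')}$.

**Proposition 2.** *Let the critical point be isolated and $k\ge1$. Then the coboundary $\alpha:H^q(Y;F)\to V^{q+1}(f)$ is surjective, and there is an injection $\beta:V^{q+1}(f)\to H^q(Y,\partial Y;F)$ such that*
$$\operatorname{Var}^{(l)}=\beta\,W^{(l)}\alpha,\qquad M^{(l)}=1-C\,W^{(l)},$$
*where $W^{(l_i)}=e_i$ and $W^{(ll')}=W^{(l)}M^{(l')}+W^{(l')}$.*

This is proved in § 4.4. Thus all variation operators are known once the $e_i(f)$ and $M_i(f)$ are known. For $k=0$ the slice is $A$ itself.

**Example 1.** Let $A=\mathbf C^2$, $\sigma=\{w=0\}$, $f=xw$, and let $j$ be the inclusion of $A\setminus\sigma$. The complexes $j_!\mathbf Z$ and $Rj_*\mathbf Z$ have the same Morse groups, with trivial monodromy. The Milnor fibre is an annulus, so $V^*(f)$ has rank two for the first complex and vanishes for the second. Hence a general theorem must use more of the slice than its Morse groups.

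## 2 Main results

### 2.1 The module of a transversal slice

Choose local coordinates $(x,w)\in\mathbf C^k\times\mathbf C^m$ centred at $a$, with $\sigma=\{w=0\}$, and put $T=\{x=0\}$. Fix any covector $\xi$ at $a$ conormal to $\sigma$; it may be zero.

**Definition.** A *test function* for $\xi$ is a germ $h:(T,0)\to(\mathbf C,0)$ with $dh(0)=\xi|_T$ and with an isolated critical point on $A\cap T$.

The function $\xi+Q$, with $Q$ a generic quadratic form, is a test function. Indeed, $(w,Q)\mapsto(w,\xi+dQ(w))$ is a submersion for $w\ne0$, so for generic $Q$ the critical set is discrete outside $0$; being analytic, it is discrete. If $\xi$ is nondegenerate, we take $h=\xi|_T$.

Fix $h$, put $h_y=h+\langle y,w\rangle$, and fix a small generic $y_*$ and a distinguished system of paths for $h_{y_*}$. From now on $e_i,M_i$ ($i=1,\dots,N$), written without an argument, are the resulting operators on
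$$E^q=V^q(h;F|_{A\cap T}).$$
Let $R$ be the ring of noncommutative integer polynomials in symbols $e_i,M_i^{\pm1}$, modulo those that vanish on $E^*$ for every $F$. Each $E^q$ is a left $R$-module, defined entirely within the slice.

### 2.2 Stabilization formulae for arbitrary singularities

**Theorem 1.** *Let $f$ be any holomorphic germ with $f(a)=0$ and $df(a)=\xi$, and let $d$ be the dimension at $a$ of its critical set. There are a complex*
$$P^{-d}\to\cdots\to P^{-1}\to P^0$$
*of finitely generated projective right $R$-modules and a chain map $M_P:P^\bullet\to P^\bullet$, both independent of the coefficients, with the following property. For every coefficient complex $F$ there is a spectral sequence with second term*
$$H^p(P^\bullet\otimes_RE^q)\ \Longrightarrow\ V^{p+q+k}(f),\tag{3}$$
*in which $M_P\otimes1$ converges to $M(f)$.*

Thus each term of $P^\bullet\otimes_RE^q$ is the image of an idempotent matrix acting on a finite sum of copies of $E^q$. These idempotents, the differentials and the monodromy are matrices of integer polynomials in $e_i,M_i^{\pm1}$.

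**Corollary 1.** *If $F$ is perverse, then $V^p(f)\simeq H^p(P^\bullet\otimes_RE^{-k})$ and $M(f)$ is induced by $M_P\otimes 1$. This applies to middle intersection homology over any ring and, after a shift, to ordinary cohomology of local complete intersections.*

Indeed, $F|_T[-k]$ is perverse, so $E^q=0$ for $q\ne-k$ by Proposition 1d. □

**Theorem 2.** *Suppose that $d=0$, and fix a Morsification of $f$ and a distinguished system of paths. For every $F$,*
$$V^{q+k}(f)\simeq P^0\otimes_RE^q,$$
*and all the operators $e_j(f)$, $M_j(f)$ are induced by endomorphisms of $P^0$ independent of $F$. The same is therefore true for the monodromy $M^{(l)}$ of every small loop, and for the operators $W^{(l)}$ of Proposition 2.*

The sequence (3) degenerates if $d\le1$. The next two examples show that the form of Theorem 1 cannot be improved.

**Example 2.** For $A=\mathbf C^n$, $F=\mathbf Z$ and $f=z_1\cdots z_n$ we have $d=n-2$. The Milnor fibre is homotopy equivalent to an $(n-1)$-torus, so $V^*(f)$ occupies $d+1$ degrees. Hence $P^\bullet$ cannot be shorter.

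**Example 3.** Let $A=\{z_3=0\}\subset\mathbf C^3$, stratified by the origin and its complement, and let $j$ be the inclusion of the complement. Take $f=z_3$, so that $d=2$, and $h=z_3+z_1^2+z_2^2$. The complexes $j_!\mathbf Z$ and $\mathbf Z_A\oplus\mathbf Z_{\{0\}}[-1]$ have isomorphic modules: $E^1=\mathbf Z$ comes from the origin, $E^2=\mathbf Z$ from the other critical point, and $M_1=M_2=1$. But $V^*(f)$ is the stalk of $F$ at $0$, which vanishes only for the first complex. So for general $F$ the modules $E^q$ do not determine $V^*(f)$, and (3) cannot be replaced by an isomorphism. An exact formula on the level of complexes is given in Theorem 5.

### 2.3 Stabilization at a nondegenerate covector

Let $\xi$ be nondegenerate. Then $N=1$, and $E^*$ is the Morse group of $\sigma$. Put
$$g=f|_\sigma,\qquad\Theta=(-1)^kM(h).$$
If $g$ has an isolated singularity with Milnor number $\mu$, then $V^k(g;\mathbf Z)=\mathbf Z^\mu$, with the basis dual to a distinguished basis of vanishing cycles. By the classical Picard–Lefschetz formula [AGV], $C(g)$ is the intersection matrix up to sign, and has diagonal entries $1-(-1)^k$. So
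$$C(g)=S-(-1)^kS^t,\tag{4}$$
where $S$, the matrix of Lemma 1 for $g$, is the unitriangular Seifert matrix.

**Theorem 3.** *a) For any $g$, the complex calculating $V^*(f;F)$ is the derived tensor product of those calculating $V^*(g;\mathbf Z)$ and $E^*$, and $M(f)=M(g)\otimes M(h)$.*

*b) If $g$ has an isolated singularity, then $V^{q+k}(f)\simeq\mathbf Z^\mu\otimes E^q$, and*
$$e_i(f)=e_i(g)\otimes1,\qquad C(f)=S\otimes1-S^t\otimes\Theta.\tag{5}$$

Without the monodromy, assertion a) is the product formula of stratified Morse theory [GM], [Sch]. For direct products it is the Sebastiani–Thom theorem of [Massey 2].

**Corollary 2.** *If $f$ is Morse, then $V^{q+k}(f)\simeq E^q$ and $M(f)=(-1)^kM(h)$.* □

This is the stabilization of vanishing cycles and of their monodromy found in [V 95]. We say that the *ramification is finite* if the operators $\operatorname{Var}^{(l)}$ of all small loops form a finite set.

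**Theorem 4.** *Let $\xi$ be nondegenerate, $k\ge1$, and let $g$ have an isolated singularity. Let $F$ be a complex of $\mathbf C$-vector spaces with $0<\dim E^*<\infty$. The ramification is finite if and only if both of the following hold:*

*a) $\Theta$ has finite order and does not have the eigenvalue $1$;*

*b) $g$ is a simple singularity, and its Coxeter number $\kappa$ and the order $p$ of any eigenvalue of $\Theta$ satisfy*
$$\frac1\kappa+\frac1p>\frac12.\tag{6}$$

Explicitly, (6) allows all the types $A,D,E$ for $p=2$; the types $A_1,\dots,A_4$ for $p=3$; the types $A_1,A_2$ for $p=4,5$; and only $A_1$ for $p\ge6$. For the series $A$ this is Coxeter's list of finite quotients of braid groups [Coxeter]. The same groups occur as monodromy groups of symmetric singularities [Goryunov].

**Example 4.** Let $A\cap T$ be an irreducible curve germ of multiplicity $\nu\ge2$, and consider ordinary complex homology. The eigenvalues of $M(h)$ are the $\nu$-th roots of unity other than $1$. For even $k$ the ramification is finite exactly when $g$ is simple and $1/\kappa+1/\nu>1/2$. For odd $k$ it is finite exactly when $\nu$ is odd and $g$ is Morse. For Morse $g$ this agrees with Proposition 4 of [V 95].

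## 3 Realization of the vanishing cohomology

### 3.1 The discriminant of the slices

Choose a Milnor radius $\varepsilon$ and a disc $D$ for the function $h$ on $A\cap T$, and then a small open ball $\Pi\subset\mathbf C^n$ of parameters $s=(x,y)$. Put
$$\mathcal X_s=\{w:\ (x,w)\in A,\ |w|\le\varepsilon,\ h_y(w)\in D\}.$$
We may assume that the planes $x=\mathrm{const}$ are transversal to the strata, that the levels of $h_y$ in $\mathcal X_s$ are transversal to the boundary strata in $|w|=\varepsilon$, and that all critical values of $h_y$ are interior to $D$. The point $s_*=(0,y_*)$ is chosen in $\Pi$.

Let $\Gamma$ be the set of $(x,y,w,\eta)$, with $s\in\Pi$ and $w\in\mathcal X_s$, such that the covector $\langle\eta,dx\rangle+dh_y(w)$ at $(x,w)$ belongs to $\Lambda$. Such an $\eta$ exists exactly when $w$ is a critical point of $h_y$ on the slice. The set $\Gamma$ is isomorphic to an open part of $\Lambda$. Transversality bounds $\eta$, so $\Gamma\to\Pi$ is proper, and hence finite. Therefore the points $(s,h_y(w))$ obtained from $\Gamma$ form a hypersurface $\Delta\subset\Pi\times D$, defined by a reduced Weierstrass polynomial in $t$. Call $s$ *generic* if its roots over $s$ are simple. Put $O=(\Pi\times D)\setminus\Delta$, with base point $o=(s_*,\delta)$.

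**Lemma 2.** *a) For generic $y_*$, the function $h_{y_*}$ is a Morsification with distinct critical values, and $s_*$ is generic.*

*b) The loops $l_1,\dots,l_N$ generate $\pi_1(O,o)$.*

*c) The closure of the conormal bundle of the smooth part of $\Delta$ consists of the multiples of the covectors*
$$dt+\langle\eta,dx\rangle-\langle w,dy\rangle\quad\text{at }(x,y,h_y(w)),\qquad(x,y,w,\eta)\in\Gamma.\tag{7}$$

*Proof.* a) In each conormal space of a complex Whitney stratification the degenerate covectors form a proper analytic subset [Teissier]. So they form a set of dimension less than $m$ in $\Gamma\cap\{x=0\}$, and do not occur over generic $y$. By Sard's theorem the critical points over generic $y$ are Morse. Their values are distinct for generic $y$, because the gradient in $y$ of a critical value is the critical point $w$. Such critical points persist uniquely, and no others appear, for all $s$ near $s_*$. Hence their number is the degree of the polynomial.

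b) The part of $O$ over the generic $s$ is the complement of a hypersurface, so its fundamental group maps onto $\pi_1(O)$. This part is a fibre bundle with the section $t=\delta$, and loops in the section contract in $\Pi\times\{\delta\}$.

c) The form $\langle\eta,dx\rangle+\langle\partial_wh_y,dw\rangle$ vanishes on $\Lambda$. So the differential of $t=h_y(w)$ on $\Gamma$ is $\langle w,dy\rangle-\langle\eta,dx\rangle$. This proves the claim over generic $s$. The rest follows since $\Gamma$ is finite over $\Pi$ and has pure dimension $n$. □

### 3.2 Passage to a smooth space

Let $G_s$ be the direct image of $F$ under $h_y:\mathcal X_s\to D$. On the space $\{(s,w,t):w\in\mathcal X_s,\ t\in D\}$, extend $F$ by zero from the set $h_y(w)\ne t$, and let $K$ be its direct image on $\Pi\times D$. Then
$$K_{(s,t)}=R\Gamma(D,t;G_s).$$
By Thom's isotopy lemma $K$ is locally constant on $O$. Its cohomology at $o$ is $E^*$, and its stalk at the origin is zero.

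For a family $f_\lambda$ with $df_0(a)=\xi$, introduce new variables $z\in\mathbf C^m$ and put
$$\hat f_\lambda(x,y,z,t)=t-h_y(z)+f_\lambda(x,z).\tag{8}$$
We pull $K$ back to the space $\mathbf C^{n+m+1}$ of the variables $(x,y,z,t)$.

**Theorem 5.** *For every such family and every $F$,*
$$\mathcal V(f_\lambda;F)\simeq\mathcal V(\hat f_\lambda;K)[2m+1].$$

**Lemma 3.** *For any family $\varphi_\lambda$, any coefficients and new variables $y,u\in\mathbf C^m$, we have $\mathcal V(\varphi_\lambda+\langle y,u\rangle)\simeq\mathcal V(\varphi_\lambda)[-2m]$.*

*Proof.* Let $|y|,|u|\le\epsilon$ and $|c|<\epsilon^2$. Consider the sheaf $\mathbf Z$ on $\{c+\langle y,u\rangle\ne0\}$, extended by zero. For fixed $u,c$, the solutions $y$ of $c+\langle y,u\rangle=0$ form a convex set, which is empty exactly when $\epsilon|u|<|c|$. So the direct image along $y$ is $\mathbf Z$ on the open set $\{\epsilon|u|<|c|\}$, extended by zero. Integration along $u$ identifies the further direct image with $\mathbf Z_{\{c\ne0\}}[-2m]$. This identification is compatible with decreasing $\epsilon$. Now substitute $c=\varphi_\lambda$ and apply the projection formula on product neighbourhoods. □

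*Proof of Theorem 5.* Consider on $A\times\mathbf C^{2m}$ the family
$$\Psi_\lambda(x,w,y,z)=h_y(w)-h_y(z)+f_\lambda(x,z).$$
Write
$$\big(f_\lambda(x,w)-h(w)\big)-\big(f_\lambda(x,z)-h(z)\big)=\langle\rho_\lambda(x,w,z),\,w-z\rangle$$
with $\rho$ holomorphic. Since $dh(0)=\xi|_T$, we have $\rho_0(0)=0$. Then
$$\Psi_\lambda=f_\lambda(x,w)+\langle y-\rho_\lambda,\,w-z\rangle .$$
The substitution $(y,z)\mapsto(y-\rho_\lambda,w-z)$ is a change of coordinates that fixes the origin and preserves $x,w,\lambda$. By Lemma 3,
$$\mathcal V(\Psi_\lambda;F)\simeq\mathcal V(f_\lambda;F)[-2m].\tag{9}$$

Now calculate the left side by integrating first along $w$. Use the cofinal neighbourhoods
$$|w|\le\varepsilon',\qquad h_y(w)\in D',\qquad(x,y,z,\lambda)\in U,$$
where $\varepsilon'$, $D'$, $U$ are successively small. The complex $K'$ constructed from $\varepsilon',D'$ is isomorphic to $K$ near the origin, by restriction. Indeed, for small $s$ all critical values lie inside $D'$, and the levels over $D'$ are transversal to all spheres of radii in $[\varepsilon',\varepsilon]$. By base change, the direct image along $w$ is therefore the restriction of $K$ to the graph $t=h_y(z)-f_\lambda(x,z)$, that is, to $\{\hat f_\lambda=0\}$.

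Thus $\mathcal V(\Psi_\lambda;F)$ is the system of direct images of $K$ from neighbourhoods of the origin in $\{\hat f_\lambda=0\}$. The complex $K$ is subanalytically constructible and has zero stalk at the origin, so it has no cohomology on small balls. The exact triangle of the pair now gives $\mathcal V(\Psi_\lambda;F)\simeq\mathcal V(\hat f_\lambda;K)[1]$. Combine this with (9). □

## 4 Proofs of the general stabilization theorems

### 4.1 A universal sheaf

**Lemma 4.** *Let $s$ be generic and $(s,t)\in O$. Take any distinguished system of paths from $t$ to the roots over $s$. Its projectors, transported to $E^*$ along any path in $O$, are given by elements of $R$ independent of $F$.*

*Proof.* Move $t$ to $\delta$, and then $s$ to $s_*$ through generic points, dragging the system along. The projectors are transported in parallel. By Lemma 2b, a different path of transport conjugates them by a unit of $R$. So it suffices to consider systems at $o$.

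Any two such systems are connected by elementary braid moves [AGV]. A move composes one path $\gamma_j$ with $l_i^{\pm1}$ for a neighbouring $i$, and so replaces $r_j$ by $r_jM_i^{\pm1}$. Put $u=1+e_j(M_i^{\pm1}-1)e_i$, so that $u^{-1}=2-u$. By (2), the new restriction maps are the old ones composed with $u$. Hence the new projectors are the old ones conjugated by $u$. The new simple loops are words in the old ones, so the argument can be repeated. □

Let $b=(s_0,t_0)\in\Delta$. A *box* around $b$ is a product $\Pi_1\times D_1$, where $D_1$ is a small closed disc around $t_0$ containing no other root over $s_0$, and $\Pi_1$ is a ball around $s_0$ over which no root meets $\partial D_1$. Take a generic $s\in\Pi_1$ and a point $t\in\partial D_1$. Choose a distinguished system whose paths to the roots in $D_1$ run inside $D_1$, while the other paths run outside. Let $I$ index the former paths, and let $e_i'\in R$ be the projectors given by Lemma 4. Put
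$$\pi_b=1-\sum_{i\in I}e'_i .$$

**Lemma 5.** *There is a sheaf $\mathcal K$ of right $R$-modules on $\Pi\times D$ such that $\mathcal H^q(K)=\mathcal K\otimes_RE^q$ for all $F$ and $q$. Its stalks are $R$ on $O$ and $\pi_bR$ at $b\in\Delta$. It is locally constant on each subset of $\Delta$ on which the multiplicity of the root is constant.*

*Proof.* By Thom's isotopy lemma for the pairs $(\mathcal X_s,h_y^{-1}(D_1))$, the groups $H^q(D,D_1;G_s)$ form a constant sheaf on $\Pi_1$. Its pullback to the box maps to $\mathcal H^q(K)$. This map is an isomorphism at $(s,t)$ whenever $t$ is the only root in $D_1$. That is the case at $b$, and at nearby points with the same multiplicity. At points of $O$, by (1), the map is injective with image
$$\bigcap_{i\in I}\operatorname{Ker}r_i=\pi_bE^q.\tag{10}$$
So, if $j$ is the inclusion of $O$, then $\mathcal H^q(K)$ is the subsheaf of $j_*j^*\mathcal H^q(K)$ with stalks (10).

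By Lemma 2b and the definition of $R$, monodromy gives a homomorphism $\pi_1(O)\to R^\times$. Let $\mathcal R$ be the local system with fibre $R$ on which loops act by left multiplication. Let $\mathcal K\subset j_*\mathcal R$ consist of the germs that carry $E^*$ into $\mathcal H^*(K)$ for every $F$. An element $r\in R$ has $rE^*\subset\pi_bE^*$ for all $F$ exactly when $r=\pi_br$. Such an $r$ is fixed by the loops in the box, since $\pi_bE^*$ is fixed by them. Thus $\mathcal K_b=\pi_bR$, and all assertions follow. □

### 4.2 The microsupport

Let $\Lambda_\Delta$ be the union of the zero section and the multiples of the covectors (7). The next lemma concerns all $R$-modules, whether or not they come from coefficient complexes.

**Lemma 6.** *For any left $R$-module $E'$, put $\mathcal K'=\mathcal K\otimes_RE'$. On the interior of $\Pi\times D$, the complex $\mathcal K'[n+1]$ is perverse and $SS(\mathcal K')\subset\Lambda_\Delta$.*

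*Proof.* First we show that the direct image of $\mathcal K'$ from a box to $\Pi_1$ is constant. On the box, $\mathcal K'$ contains the constant sheaf $\pi_bE'$. For any $s\in\Pi_1$, retract $D_1$ onto a system of paths from $t\in\partial D_1$ to the roots $c$ over $s$. This identifies $R\Gamma(\{s\}\times D_1;\mathcal K')$ with the two-term complex
$$E'\to\bigoplus_cE'/\mathcal K'_{(s,c)} .$$
Move $s$ slightly to a generic point, and split each path into a bunch of paths to the roots born from $c$. Let $I_c$ index this bunch, and use these paths as the inner paths in the definition of $\pi_b$; by (10), the ideal $\pi_bR$ does not depend on this choice. Again by (10), $\mathcal K_{(s,c)}=(1-\sum_{i\in I_c}e_i')R$. Our complex becomes the surjection $E'\to\bigoplus_{i\in I}e_i'E'$, whose kernel is $\pi_bE'$. This proves the claim.

Stratify the finite map $\Delta\to\Pi$ so that each stratum maps locally biholomorphically to a stratum, and the multiplicity of the root is constant on the strata. Add the open stratum $O$. Its Morse group is $E'$, in degree $0$. The Morse group of an $n$-dimensional stratum is $E'/\pi_bE'$, in degree $1$. By Proposition 1c it remains to show that the Morse group of a stratum $\tau$ of dimension less than $n$ vanishes.

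Take $b=(s_0,t_0)\in\tau$ and a function $\psi$ on $\Pi$ with a stratified Morse point at $s_0$ and $\psi(s_0)=0$. Then $d\psi(s_0)\ne0$. Considered as a function on $\Pi\times D$, it has an isolated critical point at $b$. Calculate its vanishing cohomology on small products $\Pi_1\times D_1$, with $\Pi_1$ convex in coordinates in which $\psi$ is linear. The constancy of the direct image gives $V^*(\psi;\mathcal K')=0$. On the other hand, a Morsification of $\psi$ has a critical point on $\tau$. By (1) and Proposition 1c, the Morse group of $\tau$ is, up to shift, a summand of $V^*(\psi;\mathcal K')$. So it vanishes. □

Let $\hat\Lambda$ be the pullback of $\Lambda_\Delta$ to the space of $(x,y,z,t)$.

**Lemma 7.** *The projection $(x,y,z,t)\mapsto(x,z)$ maps the set $\{d\hat f_\lambda\in\hat\Lambda\}$ injectively into the critical set of $f_\lambda$ on $A$, and $\hat f_\lambda=f_\lambda(x,z)$ on this set.*

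*Proof.* We have
$$d\hat f_\lambda=dt+\langle\partial_xf_\lambda,dx\rangle-\langle z,dy\rangle+\langle\partial_zf_\lambda-\partial_zh_y,dz\rangle .$$
If this is a covector (7), then $z=w$, $\eta=\partial_xf_\lambda$, $\partial_zh_y=\partial_zf_\lambda$ and $t=h_y(z)$. The first three equalities give $df_\lambda(x,z)\in\Lambda$. The last two determine $y$ and $t$, and the last gives $\hat f_\lambda=f_\lambda(x,z)$. □

### 4.3 Proofs of Theorems 1 and 2

Take a Milnor ball $\hat B$ and a Milnor fibre $\hat Y$ of $\hat f$, with respect to a stratification adapted to $\mathcal K$. Put
$$Q^\bullet=R\Gamma(\hat B,\hat Y;\mathcal K)[n+m+1].$$
A finite triangulation compatible with the strata represents $Q^\bullet$ by a bounded complex of finite sums of modules $R$ and $\pi_bR$. The same triangulation shows that, for every module $E'$,
$$H^p(Q^\bullet\otimes_RE')=V^p(\hat f;\mathcal K'[n+m+1]).\tag{11}$$
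This isomorphism is the natural map of the projection formula, so it commutes with monodromy.

By Lemma 6, the coefficient complex on the right is perverse, with microsupport in $\hat\Lambda$. By Lemma 7 and Proposition 1d, the groups (11) vanish for $p\notin[-d,0]$. Split off the exact part of $Q^\bullet$ above degree $0$, and replace the part in degrees $\le-d$ by the cokernel of the differential entering degree $-d$. This cokernel is finitely presented. It is flat, because (11) vanishes for $p<-d$ and all $E'$. So it is projective. We obtain a complex $P^\bullet$ of the required form, homotopy equivalent to $Q^\bullet$. The monodromy of $Q^\bullet$, an automorphism in the derived category, is represented by a chain map $M_P$.

Now consider the spectral sequence
$$H^{p'}(\hat B,\hat Y;\mathcal H^q(K))\Longrightarrow V^{p'+q}(\hat f;K),$$
which commutes with monodromy, and put $p'=p+k+2m+1$. By Lemma 5 and (11), its second term is $H^p(P^\bullet\otimes_RE^q)$. By Theorem 5 for the family $f-\lambda$ and Proposition 1a, its limit is $V^{p+q+k}(f;F)$. Theorem 1 is proved. □

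Let $d=0$, and consider the family $f+\ell-\lambda$ with $\ell$ linear. By Lemma 7, $\hat f$ has an isolated critical point with respect to $\hat\Lambda$, and the critical values of $\hat f+\ell(x,z)$ are among those of $f+\ell$. So Proposition 1b and (1) define operators $e_j(\hat f)$, $M_j(\hat f)$ for every complex with microsupport in $\hat\Lambda$, naturally in this complex.

For the sheaf $\mathcal K$ they are $R$-linear endomorphisms of $P^0$. For $\mathcal H^q(K)$ they are the induced operators on $P^0\otimes_RE^q$. The complex $K$ and its truncations also have microsupport in $\hat\Lambda$, since their cohomology sheaves do. By naturality, the same formulae hold for $K$.

Finally, the monodromies $M_j$ and the subgroups $\operatorname{Ker}r_j$, and hence the projectors, are determined by the complex $\mathcal V$ on the parameter space. By Theorem 5 they are therefore the same for $(\hat f,K)$ and for $(f,F)$. This proves Theorem 2. □

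### 4.4 Proof of Proposition 2

Since $k\ge1$ and the critical point is isolated, $f|_\sigma$ is not constant. So $Y$ contains a point of $\sigma$. The restriction of $H^*(A\cap B;F)$ to this point is an isomorphism. Hence its restriction to $Y$ is injective, and $\alpha$ is surjective.

Let $G_!$ be the direct image on $D$ whose stalks are the cohomology of the fibres modulo their boundaries. The boundaries form a trivial bundle over $D$, so $V^*(f)=H^*(D,\delta;G_!)$. Pulling back along a loop $l$ gives a map
$$\beta^{(l)}:V^{q+1}(f)\to H^{q+1}([0,1],\{0,1\};l^*G_!)=H^q(Y,\partial Y;F).$$
With the appropriate orientation of the segment, $\operatorname{Var}^{(l)}=\beta^{(l)}\alpha$; this is the usual definition of the variation, written for cochains.

The map $\beta^{(l_i)}$ factors through $r_i$, so it equals $\beta e_i$, where $\beta=\sum_i\beta^{(l_i)}$. The rule $\operatorname{Var}^{(ll')}=\operatorname{Var}^{(l)}M^{(l')}+\operatorname{Var}^{(l')}$ and (2) now give both formulae, by induction on the length of a word in the $l_i^{\pm1}$. By Lemma 1, $\beta^{(\partial D)}=\beta S^{-1}$. It remains to prove that this map is injective, and for this we may take $\tilde f=f$.

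Its kernel is the image of $H^*(D,\partial D;G_!)$, which is the compactly supported cohomology of the open Milnor tube. This group equals the cohomology with support in the point $a$. By local triviality along $\sigma$, it also equals the cohomology with support in any nearby point $b\in\sigma$. Choose $b$ with $f(b)\ne0$, and join $f(b)$ to $\partial D\setminus\{\delta\}$ by an arc avoiding $0$. Our map to $H^*(D,\delta;G_!)$ factors through the cohomology of $D$ with support in this arc. That group vanishes, because $G_!$ is locally constant near the arc. □

## 5 Proofs for nondegenerate covectors

### 5.1 Proof of Theorem 3

Near $\xi$ the set $\Lambda$ coincides with the conormal bundle of $\sigma$. So $w=0$ on $\Gamma$, and $\Delta=\{t=0\}$. Hence $K$ is the pullback of a complex $K_0$ on $D$ which is zero at $0$ and locally constant elsewhere, with cohomology $E^*$ and monodromy $M(h)$.

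Put $g_\lambda=f_\lambda|_\sigma$, and write $f_\lambda(x,z)-h(z)=g_\lambda(x)+\langle\rho_\lambda(x,z),z\rangle$, where $\rho_0(0)=0$. Then
$$\hat f_\lambda=t+g_\lambda(x)+\langle\rho_\lambda-y,z\rangle .$$
Theorem 5 and Lemma 3 give $\mathcal V(f_\lambda;F)\simeq\mathcal V(t+g_\lambda;K_0)[1]$. Since $R\Gamma(D;K_0)=0$, the right side is the cohomology of the graph $t=-g_\lambda(x)$ with coefficients in $K_0$.

Take $g_\lambda=\tilde g-\lambda$, where $\tilde g=g$ in case a), and $\tilde g=\tilde f|_\sigma$ in case b). Use Milnor tubes of $\tilde g$ as neighbourhoods, and let $G$ be the direct image of $\mathbf Z$ from such a tube. By the projection formula,
$$\mathcal V_\lambda\simeq R\Gamma\big(D';\,G\otimes^LK_0(\lambda-\cdot)\big).\tag{12}$$
Here $D'$ is any small closed disc containing $\lambda$ and having the critical values in its interior.

Let $\lambda$ run along $\partial D'$. The complex $K_0(\lambda-\cdot)$ vanishes at $\lambda$. On the contractible set $D'\setminus\{\lambda\}$ it is constant, and equal to its stalk $K_0(\lambda)$ at the centre. So (12) equals $R\Gamma(D',\lambda;G)\otimes^LK_0(\lambda)$, as a family over the circle. This proves a).

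In case b) the first factor is $\mathbf Z^\mu[-k]$. As $\lambda$ runs along $\gamma_i$, the groups $H^*(D',\gamma_i;G\otimes^L K_0(\lambda-\cdot))$ are constant, and for $\lambda=c_i$ they map isomorphically to the cohomology of (12). So the classes that extend to $c_i$ are those that vanish on $\gamma_i$. This gives $e_i(f)=e_i(g)\otimes1$. By a), (4) and Lemma 1,
$$M(f)=(S^t\otimes\Theta)(S\otimes1)^{-1}.$$
The uniqueness in Lemma 1 now yields (5). □

### 5.2 Proof of Theorem 4

In this section $e_i$, $M_i$, $C$ refer to $f$. By Proposition 2, the ramification is finite exactly when the $W^{(l)}$ form a finite set, and then the $M^{(l)}$ form a finite group. By (2) and (5),
$$e_iM_i^r=e_i(g)\otimes\Theta^r,\qquad W^{(l_i^r)}=e_i(g)\otimes(1+\Theta+\dots+\Theta^{r-1}).$$
So condition a) is necessary. Assuming it, diagonalize $\Theta$. It suffices to treat one eigenvalue $\theta$, of order $p\ge2$. The matrix
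$$\Phi_\theta=\frac{S-\theta S^t}{1-\theta}$$
is Hermitian with unit diagonal. We have $M_i=1-(1-\theta)\Phi_\theta e_i$, and a direct calculation gives $M_i\Phi_\theta M_i^*=\Phi_\theta$.

**Lemma 8.** *The operators $W^{(l)}$ for $\theta$ form a finite set if and only if $\Phi_{\theta'}$ is positive definite for all primitive $p$-th roots of unity $\theta'$.*

*Proof.* Suppose that the set is finite. The matrices have entries in $\mathbf Z[\theta]$, so it is finite for every conjugate $\theta'$ too, and it suffices to consider $\theta$. By averaging, there is a positive definite matrix $Q$ with $M_iQM_i^*=Q$. Since $(M_i^*)^{-1}=1-(1-\theta)e_i\Phi_\theta$, this means $\Phi_\theta e_iQ=Qe_i\Phi_\theta$. Multiplying on the left by $e_i$ gives $e_iQ=Q_{ii}e_i\Phi_\theta$. So $\Phi_\theta=\operatorname{diag}(Q_{ii})^{-1}Q$, which has positive eigenvalues.

Conversely, let all $\Phi_{\theta'}$ be positive definite. Then the entries of the $M^{(l)}$ are elements of $\mathbf Z[\theta]$ with uniformly bounded conjugates, so there are finitely many $M^{(l)}$. Also $C$ is invertible, and $W^{(l)}=C^{-1}(1-M^{(l)})$. □

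If the ramification is finite, then $S+S^t=\Phi_\theta+\Phi_{\bar\theta}$ is positive definite. For odd $k$ this matrix is $C(g)$. For even $k$ it is $C(g+u^2)$, by Lemma 1, because $g+u^2$ has a distinguished basis in which its monodromy is $-M(g)$ [AGV]. A singularity in an odd number of variables has a definite intersection form only if it is simple [AGV], [Durfee]. So $g$ is simple.

Now let $g$ be simple. Choose the paths so that the nonzero off-diagonal entries of $S$ are $\pm1$ and correspond to the edges of the Dynkin tree of $g$ [AGV]. Since this graph is a tree, $\Phi_{\theta'}$ is conjugate by a diagonal unitary matrix to $1-|1-\theta'|^{-1}\mathsf A$, where $\mathsf A$ is the adjacency matrix. The largest eigenvalue of $\mathsf A$ is $2\cos(\pi/\kappa)$, and the least value of $|1-\theta'|$ is $2\sin(\pi/p)$. So the condition of Lemma 8 reads $\cos(\pi/\kappa)<\sin(\pi/p)$, which is (6). □
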